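\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, amsfonts, mathtools}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\Pberk{\mathbf{P}_v^1}
\def\Gauss{\mathrm{Gauss}}
\def\Rat{\mathrm{Rat}}
\def\BDV{\mathrm{BDV}}
\def\Ar{\mathrm{Ar}}
\def\AZ{\mathrm{AZ}}
\def\dd{\,\mathrm{d}}

\title[The Norm of a Canonical Adelic Measure]{The Norm of a Canonical Adelic Measure:\\ A Short Proof of the Comparison With the Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oberly proved that the squared norm of the canonical adelic measure of a rational map of degree $d$, multiplied by $d/2$, is commensurate with the height of the map, with multiplicative constants tending to $1$ as $d \to \infty$. We deduce this theorem from one local identity, which has the same proof at every place, together with the Cauchy--Schwarz inequality. The argument also improves the upper multiplicative constant to its optimal value $d/(d-1)$.
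\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Throughout, $K$ is a number field. For each place $v \in M_K$, put $r_v = [K_v:\Q_v]/[K:\Q]$ and let $\Pberk$ be the Berkovich projective line over $\C_v$, which is the Riemann sphere if $v \mid \infty$. Write $||x,y||_v$ for the chordal distance, extended to $\Pberk$ as the spherical kernel of \cite{BR10}. An \textit{adelic probability measure} is a family $\lambda = (\lambda_v)_{v \in M_K}$ of Radon probability measures on the spaces $\Pberk$ such that every potential $p_v(x) = \int \log ||x,y||_v^{-1} \dd\lambda_v(y)$ is finite and continuous, and all but finitely many $\lambda_v$ are the point mass at the Gauss point $\zeta_\Gauss$. Each $f$ in the set $\Rat_d(K)$ of rational maps of degree $d \geq 2$ over $K$ gives an example, its \textit{canonical adelic measure} $\mu_f$, which satisfies $f^*\mu_{f,v} = d\mu_{f,v}$ (see \cite{FRL06} and Chapter 10 of \cite{BR10}).

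Given $\lambda$, consider the Arakelov--Green's functions
\begin{equation}\label{eq: green}
g_{\lambda,v}(x,y) = \log ||x,y||_v^{-1} - p_v(x) - p_v(y) + \int p_v \dd\lambda_v + t_v,
\end{equation}
where the numbers $t_v \geq 0$ vanish for all but finitely many $v$ and $t = \sum_v r_v t_v$ is positive. Oberly \cite{Obe22} used these kernels to define a norm on adelic measures, for which
\[ \|\mu_f\|_{\lambda,t}^2 = \sum_{v \in M_K} r_v \iint g_{\lambda,v}(x,y) \dd\mu_{f,v}(x) \dd\mu_{f,v}(y). \]

His main theorem compares this quantity with the height of $f$. Write $f$ as a quotient of coprime polynomials over $K$, and let $|f|_v$ be the norm of the vector of their $2d+2$ coefficients: the maximum norm if $v \nmid \infty$, and the Euclidean norm if $v \mid \infty$. The \textit{Arakelov height} of $f$ is $h_\Ar(f) = \sum_v r_v \log|f|_v$. A \textit{Weil height} on $\Rat_d(K)$ is a function $h$ for which $\beta = \sup|h - h_\Ar|$ is finite. We give a short proof of the following explicit form of Theorem 1.3 of \cite{Obe22}.

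\begin{thm}\label{thm: main}
There is a constant $\kappa \geq 0$, depending only on $\lambda$, such that for every $d \geq 2$, every Weil height $h$ on $\Rat_d(K)$ and every $f \in \Rat_d(K)$,
\[ c_1 h(f) - c_2 \leq \frac{d}{2}\|\mu_f\|_{\lambda,t}^2 \leq c_3 h(f) + c_4, \]
where
\[ c_1 = \frac{d}{(\sqrt d+1)^2}, \quad c_2 = \beta + (d+1)\log 2 + \frac{d\kappa}{2}, \quad c_3 = \frac{d}{d-1}, \quad c_4 = 2\beta + \log 4 + \frac{d(\kappa+t)}{2}. \]
In particular $c_1, c_3 \to 1$ as $d \to \infty$, while $c_2$ and $c_4$ grow linearly in $d$.
\end{thm}

A Weil height can be shifted by an arbitrary constant in each degree, so any statement of linear growth presupposes that $\beta = O(d)$. For the usual height of the coefficients, $\beta \leq \frac12\log(2d+2)$. Our $c_1$ is that of \cite{Obe22}. Our $c_3$ is smaller than the value $d/(\sqrt d-1)^2$ found there, and it is optimal.

The proof in \cite{Obe22} replaces $\mu_f$ by the normalized pull-back of the Arakelov measure, and most of the work lies in finding the norm of that pull-back. This takes a resultant formula for the $d^2$ distances between two fibres of $f$, an iterated limit to the Gauss point at the finite places, and a separate integration at the infinite places. We need none of these steps, because we work with the potential of $\mu_{f,v}$ itself. That potential satisfies a functional equation, whose constant term can be read off at the poles of $f$. Integrating the equation expresses a Mahler measure of $f$ as a multiple of the energy of $\mu_{f,v}$, plus a term removed by the product formula, plus one error term. The Cauchy--Schwarz inequality bounds the error.

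Several ingredients come from earlier work, although we prove them here. The functional equation is the familiar one for the dynamical Green's function. The value of its constant term is a form of the capacity formula of DeMarco \cite{DeM03}, extended to all places by Baker and Rumely \cite{BR06}. Direct proofs of that formula appear in the appendices of Baker \cite{Bak09} and of Okuyama and Stawiska \cite{OS11}; as in the latter, we factor the denominator of $f$ and integrate against the invariant measure. From \cite{Obe22} we keep two ideas: the factor $\sqrt d$ comes from the scaling of energy under pull-back, and changing $\lambda$ changes the kernel by a bounded amount.

Theorem \ref{thm: main} can also be read as an estimate for the Arakelov--Zhang pairing $(f,g)_\AZ$ of Petsche, Szpiro, and Tucker \cite{PST12} with $g$ held fixed; see Remark \ref{rem: AZ}. In that language, an upper bound with the same $c_3$ also follows from Theorem 1 of \cite{PST12} and the usual telescoping estimate for the canonical height, so the lower bound is the substantial half. Bridy and Larson \cite{BL21} give an integral formula for $(f,z^2)_\AZ$, and DeMarco, Krieger, and Ye \cite{DKY20, DKY22} obtain height comparisons when both maps vary in certain one-parameter families.

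\subsection{Outline}
Section \ref{sec: prelim} recalls the standard potential theory that we use. Section \ref{sec: comparison} proves Theorem \ref{thm: main}. Section \ref{sec: examples} shows that $c_3$ cannot be lowered.

\section{Preliminaries}\label{sec: prelim}

Put $\epsilon_v = \log 2$ if $v \mid \infty$ and $\epsilon_v = 0$ otherwise, so that $\sum_v r_v\epsilon_v = \log 2$. Let $\sigma_v$ be the Haar probability measure on the unit circle if $v \mid \infty$, and the point mass at $\zeta_\Gauss$ otherwise. For $X, Y \in \C_v^2$ write $X \wedge Y = X_1Y_2 - X_2Y_1$ and $|X|_v = \max(|X_1|_v, |X_2|_v)$. If $X$ and $Y$ are homogeneous coordinates of $x, y \in \P^1(\C_v)$, set
\[ k_v(x,y) = \log \frac{|X|_v\,|Y|_v}{|X \wedge Y|_v}. \]
At a finite place this is $\log||x,y||_v^{-1}$, and so it extends to a symmetric kernel on $\Pberk$ with values in $[0,\infty]$ which is continuous in each variable separately (Chapter 4 of \cite{BR10}). At an infinite place, $\log||x,y||_v^{-1}$ is the sum of $k_v(x,y)$ and a continuous function with values in $[0,\log 2]$. In both cases
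\begin{equation}\label{eq: kernel}
k_v \geq -\epsilon_v \qquad\text{and}\qquad \int k_v(x,y) \dd\sigma_v(x) = 0 \quad \text{for all } y \in \Pberk.
\end{equation}
The equality is Jensen's formula if $v \mid \infty$, and is the relation $||\zeta_\Gauss, y||_v = 1$ otherwise.

\subsection{The Laplacian}
Let $\BDV_v$ be the domain of the measure-valued Laplacian $\Delta$ on $\Pberk$. At an infinite place, $\Delta$ is $-1/2\pi$ times the distributional Laplacian, and $\BDV_v$ consists of the functions that are locally differences of subharmonic functions. Changing a function at finitely many points of $\P^1(\C_v)$ does not change its Laplacian. Recall also that the pull-back of measures by a rational map $f$ of degree $d$ satisfies $f_*f^*\nu = d\nu$, and that $f^*\delta_y$ is the sum of the point masses at the preimages of $y$, with multiplicity.

\begin{prop}\label{prop: laplacian}
The following hold at every place $v$.
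\begin{enumerate}
\item For a Radon probability measure $\nu$, the function $\int k_v(\cdot,y) \dd\nu(y)$ lies in $\BDV_v$ and has Laplacian $\nu - \sigma_v$. In particular $\Delta k_v(\cdot,y) = \delta_y - \sigma_v$.
\item If $u \in \BDV_v$ and $f$ is a non-constant rational map, then $u \circ f \in \BDV_v$ and $\Delta(u \circ f) = f^*\Delta u$.
\item A continuous function with zero Laplacian is constant.
\item The bilinear form $D(u,w) = \int u \dd\Delta w$ on $C(\Pberk) \cap \BDV_v$ is symmetric and positive semi-definite.
\end{enumerate}
\end{prop}

These facts are classical on the Riemann sphere. For finite $v$, see Chapter 5 and Proposition 9.56 of \cite{BR10}. For the positivity in (4), see also Propositions 2.6 and 4.5 of \cite{FRL06}.

\subsection{The Potential of the Canonical Measure}
For $f \in \Rat_d(K)$ define
\[ U_v(x) = \int k_v(x,y) \dd\mu_{f,v}(y), \qquad I_v = \int U_v \dd\mu_{f,v}, \qquad E(f) = \frac12 \sum_{v \in M_K} r_v I_v. \]
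Since $\mu_f$ is an adelic probability measure, $U_v$ is finite and continuous for every $v$, and is zero for all but finitely many $v$. From (\ref{eq: kernel}), Tonelli's theorem and Proposition \ref{prop: laplacian}(1), we have
\begin{equation}\label{eq: potential}
U_v \geq -\epsilon_v, \qquad \int U_v \dd\sigma_v = 0, \qquad \Delta U_v = \mu_{f,v} - \sigma_v.
\end{equation}
As $U_v$ is finite, $\mu_{f,v}$ has no atoms in $\P^1(\C_v)$. Applying $f_*$ to $f^*\mu_{f,v} = d\mu_{f,v}$ gives the invariance $f_*\mu_{f,v} = \mu_{f,v}$.

\section{Comparison With the Arakelov Height}\label{sec: comparison}

Theorem \ref{thm: main} will follow from the next estimate by a change of kernel.

\begin{thm}\label{thm: energy}
For every $d \geq 2$ and every $f \in \Rat_d(K)$,
\[ (d-1)E(f) - \log 2 \leq h_\Ar(f) \leq (\sqrt d+1)^2 E(f) + (d+1)\log 2. \]
\end{thm}

Lift $f$ to a pair $F = (P,Q)$ of coprime binary forms of degree $d$ over $K$, so that $f(z) = P(z,1)/Q(z,1)$, and compute $|f|_v$ from their coefficients. Choose $A_1, \dots, A_d \in \bar K^2$ with
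\[ Q(X) = \prod_{i=1}^d (X \wedge A_i), \qquad\text{and put}\qquad R = \prod_{i=1}^d P(A_i) \neq 0. \]
The $A_i$ are homogeneous coordinates for the poles $\alpha_1, \dots, \alpha_d$ of $f$. They are unique up to order and up to scalars with product $1$. Hence $R$ is independent of their choice, so it is Galois invariant and lies in $K^\times$. (Up to sign $R$ is the resultant, but we need only that $R \in K^\times$.)

For the three lemmas below, fix a place $v$ and a $K$-embedding $\bar K \hookrightarrow \C_v$. We drop the subscript $v$ and write $\mu$ for $\mu_{f,v}$. Since $P$ and $Q$ have no common zero, the formula
\[ \phi(x) = \log|F(X)| - d\log|X|, \]
read in the two charts $X = (z,1)$ and $X = (1,z)$, defines a continuous real function on $\Pberk$.

\subsection{A Local Identity}

\begin{lem}\label{lem: identity}
We have
\[ \int \phi \dd\sigma = \frac{d-1}{2}\, I + \frac{1}{2d}\log|R| + \int U \circ f \dd\sigma. \]
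\end{lem}

\begin{proof}
Put $s = \sum_i \log|A_i|$. Since $|F(X) \wedge (1,0)| = |Q(X)| = \prod_i |X \wedge A_i|$, the definition of $k$ gives
\begin{equation}\label{eq: factor}
\phi(x) = k(f(x),\infty) - \sum_{i=1}^d k(x,\alpha_i) + s
\end{equation}
for $x \in \P^1(\C_v)$ other than the poles. By density and continuity, this holds on $\Pberk \setminus \{\alpha_1, \dots, \alpha_d\}$. Now take Laplacians. As $f^*\delta_\infty = \sum_i \delta_{\alpha_i}$ and $f^*\mu = d\mu$, Proposition \ref{prop: laplacian} yields
\[ \Delta\phi = d\sigma - f^*\sigma = f^*(\mu - \sigma) - d(\mu - \sigma) = \Delta(U \circ f - dU). \]
So there is a constant $\gamma$ such that, on all of $\Pberk$,
\begin{equation}\label{eq: functional}
\phi = U \circ f - dU + \gamma.
\end{equation}

To find $\gamma$, put $T = U(\infty) - \sum_i U(\alpha_i)$. Integrating the right sides of (\ref{eq: factor}) and (\ref{eq: functional}) against the invariant measure $\mu$ gives
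\[ T + s = (1-d)I + \gamma. \]
Averaging (\ref{eq: functional}) over the $d$ poles, where $\phi(\alpha_i) = \log|P(A_i)| - d\log|A_i|$, gives
\[ \frac1d \log|R| - s = T + \gamma. \]
Eliminating $T+s$, we obtain $\gamma = \frac{d-1}{2} I + \frac{1}{2d}\log|R|$. Finally, integrate (\ref{eq: functional}) against $\sigma$ and use $\int U \dd\sigma = 0$.
\end{proof}

\subsection{Bounds on the Two Integrals}

\begin{lem}\label{lem: error}
We have $-\epsilon \leq \int U \circ f \dd\sigma \leq (1+\sqrt d)\, I$.
\end{lem}

\begin{proof}
The first inequality holds because $U \geq -\epsilon$. For the second, (\ref{eq: potential}) and Proposition \ref{prop: laplacian}(2) give $D(U,U) = I$ and
\[ D(U \circ f, U \circ f) = \int U \circ f \dd(f^*\Delta U) = dI. \]
By the invariance of $\mu$ and the Cauchy--Schwarz inequality for $D$,
\[ \int U \circ f \dd\sigma = I - D(U \circ f, U) \leq I + \sqrt d\, I. \qedhere \]
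\end{proof}

The other integral is handled by the classical comparison between a Mahler measure and the coefficients of a polynomial \cite{Mah60}.

\begin{lem}\label{lem: mahler}
We have $0 \leq \log|f| - \int \phi \dd\sigma \leq (d+1)\epsilon$.
\end{lem}

\begin{proof}
Put $m = \int \phi \dd\sigma = \int \log\max(|P(z,1)|, |Q(z,1)|) \dd\sigma(z)$. If $v \nmid \infty$, then $m = \log|f|$ by the definition of the Gauss point. If $v \mid \infty$, the concavity of the logarithm and Parseval's identity give
\[ m \leq \frac12 \log \int \left( |P(z,1)|^2 + |Q(z,1)|^2 \right) \dd\sigma(z) = \log|f|. \]
In the other direction, Jensen's formula gives $\sum_i \log|A_i| = \int \log|Q(z,1)| \dd\sigma(z) \leq m$. Expanding $Q = \prod_i (X \wedge A_i)$, we see that the absolute values of its coefficients sum to at most $2^d \prod_i |A_i| \leq 2^d e^m$. The same argument applies to $P$, and so $|f| \leq 2^{d+1}e^m$.
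\end{proof}

\subsection{Proof of Theorems \ref{thm: energy} and \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: energy}]
Since $(d-1) + 2(1+\sqrt d) = (\sqrt d+1)^2$, the three lemmas show that at every place
\[ \frac{d-1}{2}\, I_v - \epsilon_v \leq \log|f|_v - \frac{1}{2d}\log|R|_v \leq \frac{(\sqrt d+1)^2}{2}\, I_v + (d+1)\epsilon_v. \]
Take the sum over $v$ with weights $r_v$. The terms in $R$ cancel by the product formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By (\ref{eq: green}) we may write $g_{\lambda,v} = k_v + t_v + w_v$, where $w_v$ is a bounded continuous function on $\Pberk \times \Pberk$ that depends only on $\lambda_v$. It vanishes when $v \nmid \infty$ and $\lambda_v = \delta_{\zeta_\Gauss}$. Thus $\kappa = \sum_v r_v \sup|w_v|$ is finite, and
\[ 2E(f) - \kappa \leq \|\mu_f\|_{\lambda,t}^2 \leq 2E(f) + \kappa + t. \]
Together with Theorem \ref{thm: energy} and $|h - h_\Ar| \leq \beta$, this gives
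\[ c_1\big(h(f) - \beta - (d+1)\log 2\big) - \frac{d\kappa}{2} \leq \frac d2 \|\mu_f\|_{\lambda,t}^2 \leq c_3\big(h(f) + \beta + \log 2\big) + \frac{d(\kappa+t)}{2}. \]
The theorem follows because $c_1 \leq 1$ and $c_3 \leq 2$.
\end{proof}

\begin{rem}
The explicit bounds in Section 5 of \cite{Obe22} concern the Arakelov measure $\lambda_\Ar$ with $t = 1/2$, for which $g_{\lambda,v}(x,y) = \log||x,y||_v^{-1}$. Here $0 \leq \|\mu_f\|^2_{\lambda_\Ar,1/2} - 2E(f) \leq \log 2$, and Theorem \ref{thm: energy} sharpens those bounds to
\[ \frac{d}{(\sqrt d+1)^2}\Big(h_\Ar(f) - (d+1)\log 2\Big) \leq \frac d2\|\mu_f\|^2_{\lambda_\Ar,1/2} \leq \frac{d}{d-1}\Big(h_\Ar(f) + \frac{d+1}{2}\log 2\Big). \]
\end{rem}

\begin{rem}\label{rem: AZ}
Let $g$ be a second rational map over $K$ of degree at least $2$, and put $\nu_v = \mu_{f,v} - \mu_{g,v}$. By Theorem 9 of \cite{Fil17} and Theorem 1 of \cite{PST12}, $(f,g)_\AZ$ is half the total logarithmic energy of the measures $\nu_v$. As they have mass zero, this says that $(f,g)_\AZ = \frac12 \sum_v r_v \iint k_v \dd\nu_v \dd\nu_v$. Expanding the integrals shows that $(f,z^2)_\AZ = E(f)$, and that $(f,g)_\AZ - E(f)$ is bounded in terms of $g$ alone. So Theorem \ref{thm: energy} also compares $d\,(f,g)_\AZ$ with $h(f)$, with the same constants $c_1$ and $c_3$.
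\end{rem}

\section{Examples}\label{sec: examples}

Let $b$ be a positive integer. Conjugating $z^d$ and $z^{-d}$ by $z \mapsto bz$ gives the maps
\[ f_+(z) = b^{d-1}z^d \qquad\text{and}\qquad f_-(z) = \frac{1}{b^{d+1}z^d}. \]
Both $z^d$ and $z^{-d}$ have canonical measure $\sigma_v$ at $v$, so the canonical measure of $f_+$ and of $f_-$ is the image of $\sigma_v$ under $z \mapsto z/b$. In affine coordinates $k_v(x,y) = \log^+|x|_v + \log^+|y|_v - \log|x-y|_v$, whence
\[ I_v = 2\log^+|b^{-1}|_v + \log|b|_v \qquad\text{and}\qquad E(f_+) = E(f_-) = \log b. \]
Therefore, as $b \to \infty$,
\[ \frac d2\|\mu_{f_\pm}\|_{\lambda,t}^2 = d\log b + O(1), \qquad\text{while}\qquad h(f_\pm) = (d \mp 1)\log b + O(1). \]
Any constants for which the inequalities of Theorem \ref{thm: main} hold must then satisfy $c_3 \geq d/(d-1)$ and $c_1 \leq d/(d+1)$. In particular our $c_3$ is optimal, and the estimate $\frac d2\|\mu_f\|^2_{\lambda,t} = h(f) + O(1)$, raised as a possibility at the end of \cite{Obe22}, does not hold on all of $\Rat_d(K)$.

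\end{document}
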